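# Capacity Bounds for the Two-User Bosonic Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract**—We study the classical capacity of the two-user bosonic interference channel (IC), the quantum model of two optical links with crosstalk, allowing arbitrary input states and measurements. Achievable rates for laser light have been known since 2011, but a comparable converse has been missing. We give computable inner and outer bounds that hold at all powers. For every lossy channel, laser light and heterodyne detection achieve the capacity region to within a gap that depends only on the total transmissivity $\tau$ to each receiver. The gap is below 2.9 bits per user for $\tau\le0.1$. It grows as $\log\frac1{1-\tau}$, which we show is unavoidable for laser light. For the lossless channel, we determine the sum capacity to within a universal constant, and squeezed light attains the approximation. The resulting generalized degrees of freedom (GDoF) exceed the classical 'W' curve, with $3/4$ in place of $1/2$ at its first minimum. We also show that Gaussian states do not achieve the capacity region of the bosonic multiple-access channel to within any constant.

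## I. Introduction

Optical links that share an aperture, a multimode fiber, or a chip leak light into one another. If the sources are lasers and the receivers use heterodyne detection, two such links form a classical Gaussian IC. Quantum mechanics permits much more. The transmitters may send squeezed or non-Gaussian states, entangled across channel uses, and the receivers may measure whole blocks jointly. The model that allows all of this is the bosonic IC.

For a single link with loss and thermal noise, laser light (coherent states) is optimal [1], [2]. For a single link with a fixed non-Gaussian environment, it is optimal up to a gap that depends on the environment state [3]. This does not cover interference, whose state is part of the code design. For the bosonic multiple-access channel (MAC), Yen and Shapiro [4] showed that coherent states achieve the sum capacity, while squeezing raises the individual rates. Related Gaussian schemes are studied in [5], [6].

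The bosonic IC was introduced by Guha, Savov, and Wilde [7], who evaluated coherent-state rates of the Han–Kobayashi (HK) scheme [8]. Coding theorems for quantum receivers appear in [9], [10]. The conclusion of [7] asks whether coherent states are optimal or squeezed states can do better. The classical Gaussian IC has been understood to within one bit since the work of Etkin, Tse, and Wang [11]. To our knowledge, no such approximation is known for the bosonic IC with unrestricted inputs, even for the sum capacity. The classical converse hands a receiver a copy of an interference signal, and a quantum signal cannot be copied.

Our starting point is the method of Zhang and Chaaban [12] for the intensity-modulated IC, where the interference entropy also cannot be evaluated directly. They control it by combining the entropy power inequality (EPI) with single-link bounds, and they compare HK rates with Z-channel and genie-aided outer bounds. We follow this plan using the quantum EPI. The new ingredient is a genie that taps part of a beam and measures it. We obtain three results.

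1. The capacity region of every lossy bosonic IC is determined to within a gap that is independent of the powers and the thermal noise (Theorem 7).
2. The sum capacity of every lossless bosonic IC is determined to within a universal constant (Theorem 8), which gives its GDoF (Theorem 9).
3. Non-Gaussian states can asymptotically double the largest rate that a user achieves with Gaussian states (Corollary 1).

These results answer the question of [7] quantitatively. Non-classical light gains a bounded number of bits at any fixed loss, and it can gain a constant factor in sum rate when there is no loss.

Sec. II gives the model and the entropy inequalities. Sec. III derives the bounds, and Sec. IV compares them. Sec. V gives applications, and Sec. VI concludes.

Logarithms are base 2, $x^+=\max\{x,0\}$, and $g(x)=(1+x)\log(1+x)-x\log x$. Indices satisfy $\{i,j\}=\{1,2\}$. A quantum system is a block of $n$ modes, and a linear equation between systems relates their annihilation operators mode by mode. We write $\hat X$ for the heterodyne outcome of $X$, $\mathsf H$ for von Neumann entropy, and $\mathsf h$ for differential entropy. *All entropies, mutual informations, and variances of blocks are divided by $n$.* For complex variables, $\mathsf h$ refers to the measure $d^2z/\pi$, so that $\mathsf h(Y|W)\le\log(e\operatorname{Var}(Y|W))$. Here $\operatorname{Var}(Y|W)$ is the conditional variance averaged over $W$.

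## II. Channel Model and Preliminaries

### A. The Two-User Bosonic IC

Receiver $i$ obtains
$$B_i=h_{ii}A_i+h_{ji}A_j+\sqrt{1-\tau_i}\,V_i,\qquad \tau_i=|h_{ii}|^2+|h_{ji}|^2\in(0,1].\tag{1}$$
The systems $A_1,A_2$ are the inputs. The system $V_i$ is independent of them and is thermal with mean photon number $N_{B,i}$. This includes the model of [7]. We call the channel *lossy* if $\tau_1,\tau_2<1$.

The messages $M_1,M_2$ are independent and uniform. Transmitter $i$ maps $M_i$ to any $n$-mode state, using on average at most $N_i>0$ photons per mode. Receiver $i$ applies any measurement to $B_i$. The terminals share no entanglement. The capacity region $\mathcal C$ and the sum capacity $\mathsf C_{\rm sum}$ are defined by vanishing average error probability. By Fano's inequality and the Holevo bound, reliable codes satisfy
$$R_i\le\mathsf I(M_i;B_i)+o(1).\tag{2}$$
We write $K_i=N_i+1$. All inputs have finite energy, so the entropies below are finite.

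Coherent states and heterodyne detection turn (1) into a complex Gaussian IC with noise variances $\sigma_i^2=1+(1-\tau_i)N_{B,i}$. Its signal-to-noise and interference-to-noise ratios are
$$\mathsf{SNR}_i=|h_{ii}|^2N_i/\sigma_i^2,\qquad\mathsf{INR}_i=|h_{ji}|^2N_j/\sigma_i^2 .$$

The *lossless* IC is a beam splitter,
$$B_1=\sqrt\eta A_1+\sqrt\kappa A_2,\qquad B_2=\sqrt\kappa A_1-\sqrt\eta A_2,\qquad\kappa=1-\eta\in(0,1).\tag{3}$$
For this channel we label the users so that $N_1\ge N_2$.

### B. Preliminaries

We first recall the classical results. Both concern polygons of pairs $(R_1,R_2)\in\mathbb R_+^2$ of the form
$$R_i\le a_i,\quad R_1+R_2\le b_i+c_j,\quad R_1+R_2\le d_1+d_2,\quad2R_i+R_j\le b_i+c_i+d_j.\tag{4}$$

**Lemma 1.** Consider a classical Gaussian IC with inputs $X_i$ and outputs $Y_i$.

(a) [8], [13], [14] For independent pairs $(W_i,X_i)$ that meet the power constraints, the polygon (4) is achievable with
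$$a_i=\mathsf I(X_i;Y_i|W_j),\quad b_i=\mathsf I(X_i,W_j;Y_i),\quad c_i=\mathsf I(X_i;Y_i|W_1,W_2),\quad d_i=\mathsf I(X_i,W_j;Y_i|W_i).$$
Its largest sum rate is $\min\{a_1+a_2,\,b_1+c_2,\,b_2+c_1,\,d_1+d_2\}$.

(b) [11], [15] The capacity region of the complex channel is contained in the polygon (4) with
$$\begin{aligned}a_i&=\log(1+\mathsf{SNR}_i),&b_i&=\log(1+\mathsf{SNR}_i+\mathsf{INR}_i),\\ c_i&=\log\Big(1+\frac{\mathsf{SNR}_i}{1+\mathsf{INR}_j}\Big),&d_i&=\log\Big(1+\mathsf{INR}_i+\frac{\mathsf{SNR}_i}{1+\mathsf{INR}_j}\Big).\end{aligned}\tag{5}$$
For every $(R_1,R_2)$ in that polygon, $((R_1-1)^+,(R_2-1)^+)$ is achievable.

In part (a), the constraints on $2R_i+R_j$ do not limit the sum rate because $d_j\ge c_j$ and $a_j+d_j\ge b_j+c_j$.

For a system $X$ and a classical variable $W$, let $\nu(X|W)=\operatorname{Var}(\hat X|W)-1$. This is the mean photon number that remains after the conditional mean field is removed. In particular, $\nu(A_i)\le N_i$. Besides data processing and the Araki–Lieb inequality, we use the following known facts.

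- **(Q1)** Heterodyning all outputs of a passive linear network is the same measurement as heterodyning its inputs and applying the network's matrix to the outcomes. The vacuum has outcome $\mathcal{CN}(0,1)$. Hence $\nu(\sqrt\lambda X+\sqrt{1-\lambda}\,Y)=\lambda\nu(X)+(1-\lambda)\nu(Y)$ for independent $X,Y$.
- **(Q2)** $\mathsf H(X|W)\le g(\nu(X|W))$, and $g(x)\le\log(e(1+x))$.
- **(Q3)** $\mathsf I(W;\hat X)\le\mathsf I(W;X)\le\mathsf H(X)\le\mathsf h(\hat X)$. The last inequality is Wehrl's [16].
- **(Q4)** The quantum EPI [17]–[19] states that $2^{\mathsf H(C)}\ge\lambda2^{\mathsf H(X)}+(1-\lambda)2^{\mathsf H(Y)}$ when $C=\sqrt\lambda X+\sqrt{1-\lambda}\,Y$ and $X,Y$ are independent. We need only its consequence $\mathsf H(C)\ge\mathsf H(X)+\log\lambda$.

**Definition 1 (Tapping).** To *tap* a fraction $\epsilon\in(0,1)$ of $X$ is to mix it with a fresh vacuum $V$, producing
$$X'=\sqrt{1-\epsilon}\,X+\sqrt\epsilon\,V,\qquad E=\sqrt\epsilon\,X-\sqrt{1-\epsilon}\,V .$$
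We call $X'$ the remainder and $E$ the tapped part. We write $\mathcal L_\lambda X=\sqrt\lambda X+\sqrt{1-\lambda}\,V$ for an attenuated version of $X$.

**Lemma 2.** In Definition 1,
$$\operatorname{Var}(\hat X'|\hat E)\le1/\epsilon,\tag{6}$$
$$\mathsf H(X'|\hat E)\le\mathsf H(X)\le\mathsf H(X'|\hat E)+\mathsf h(\hat E).\tag{7}$$

The two inequalities in (7) are instances of results in [20] and [21], respectively. We include their short proofs.

*Proof.* By (Q1), $\hat X'-\sqrt{(1-\epsilon)/\epsilon}\,\hat E=\hat V/\sqrt\epsilon$. This gives (6).

Let $R$ purify $X$. Heterodyne detection has rank-one measurement operators, so $X'R$ is pure given $\hat E$. Thus $\mathsf H(X'|\hat E)=\mathsf H(R|\hat E)\le\mathsf H(R)=\mathsf H(X)$.

Let $\omega$ be a thermal state of $E$ with $t$ photons per mode. Heterodyning $E$ cannot increase the relative entropy $D(\rho_{EX'}\|\omega\otimes\rho_{X'})$. As $t\to\infty$, this reads
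$$\mathsf I(E;X')-\mathsf H(E)+\log(1+t)\ge\mathsf I(\hat E;X')-\mathsf h(\hat E)+\log(1+t)-o(1).$$
Since $\mathsf H(EX')=\mathsf H(X)$, the second inequality in (7) follows. ∎

The next two lemmas bound an output entropy from below and from above by the entropy of the same attenuated input $\mathcal L_\lambda A$. This system takes the place of the classical genie signal. Lemma 3 places no restriction on the state of $A'$ beyond finite energy.

**Lemma 3.** Let $A,A'$ be independent, let $C=\sqrt\kappa A+\sqrt{1-\kappa}\,A'$, and let $0<2\kappa\le\lambda\le1$. Then
$$\mathsf H(C)\ge\mathsf H(\mathcal L_\lambda A)+\log\frac{\kappa}{2\lambda}-g\Big(2+\frac{2\kappa^2\nu(A)}{\lambda}\Big).$$

*Proof.* Put
$$r=\frac\kappa\lambda\le\frac12,\qquad T=\frac1{1+2r},\qquad\mu=Tr,\qquad\epsilon=\frac{r+\kappa}{1+r}.$$
Then $\mu\lambda=T\kappa$, $(1-\mu)(1-\epsilon)=T(1-\kappa)$, and $2rT=1-T$.

Tap a fraction $\epsilon$ of $A'$. Call the remainder $A''$, and let $W$ be the heterodyne outcome of the tapped part. Define
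$$Y=\sqrt\mu\,\mathcal L_\lambda A+\sqrt{1-\mu}\,A'',\qquad Y^\circ=\mathcal L_{2r}Y.$$
By the three identities above, $Y$ has the state of $\mathcal L_TC$, and $Y^\circ$ has the state of $\mathcal L_{1-T}C$. These are the marginal states of the two parts of a tap on $C$, whose joint entropy is $\mathsf H(C)$. Therefore
$$\mathsf H(C)\ge\mathsf H(Y)-\mathsf H(Y^\circ)\ge\mathsf H(Y|W)-\mathsf H(Y^\circ|W).$$
The first step is the Araki–Lieb inequality, and the second is $\mathsf I(W;Y)\ge\mathsf I(W;Y^\circ)$.

The system $\mathcal L_\lambda A$ is independent of $(A'',W)$. Hence (Q4) gives $\mathsf H(Y|W)\ge\mathsf H(\mathcal L_\lambda A)+\log\mu$, where $\mu\ge r/2$. By (Q1), (6), and $T/\epsilon\le1/r$,
$$\nu(Y^\circ|W)\le2r\Big(\mu\lambda\nu(A)+\frac{(1-\mu)(1-\epsilon)}\epsilon\Big)\le2r\kappa\,\nu(A)+2 .$$
Applying (Q2) to $\mathsf H(Y^\circ|W)$ completes the proof. ∎

**Lemma 4.** Let $A,A'$ be independent, let $B=\sqrt{1-\kappa}\,A+\sqrt\kappa A'$, and let $0<\lambda\le\frac12$. Then
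$$\mathsf H(B)\le\mathsf H(\mathcal L_\lambda A)+\log\Big(e\Big(\frac2\lambda+\kappa(\nu(A')+1)\Big)\Big).$$

*Proof.* Tap a fraction $\lambda$ of $A$, with tapped part $S$ and remainder $F$. Then $S$ has the state of $\mathcal L_\lambda A$. Define the classical variable
$$Y=\sqrt{\frac{1-\kappa}{1-\lambda}}\,\hat F+\sqrt\kappa\,\hat A'.$$
By (Q1), $Y$ is distributed as $\hat B$ plus independent noise. Thus (Q3) gives $\mathsf H(B)\le\mathsf h(Y)$ and $\mathsf H(S)\ge\mathsf h(Y)-\mathsf h(Y|\hat S)$. Hence $\mathsf H(B)-\mathsf H(S)\le\mathsf h(Y|\hat S)$. By (6),
$$\operatorname{Var}(Y|\hat S)\le\frac{1-\kappa}{\lambda(1-\lambda)}+\kappa(\nu(A')+1),$$
and the first term is at most $2/\lambda$. ∎

Both lemmas also hold with either sign reversed, because $A\mapsto-A$ is a unitary operation that commutes with attenuation.

## III. Bosonic IC Capacity Bounds

### A. Computable Inner Bounds

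For lossy channels, the inner bound of Lemma 1(b) will suffice. The bounds below are designed for channels with little or no loss.

We use quadratures with $[x,p]=\mathrm i$, so the photon number is $(x^2+p^2-1)/2$. For $s\ge1$, the $s$-squeezed vacuum has variance $1/(2s)$ in $x$ and $s/2$ in $p$. It contains at most $(s-1)/4$ photons on average.

#### 1) Coherent and squeezed states

When both users squeeze, the noise falls in one quadrature and rises in the other. We choose the squeezing so that the interference in the noisy quadrature sinks to the noise level, and we use rate splitting in the quiet quadrature.

**Theorem 1.** For the lossless IC, $2^{\mathsf C_{\rm sum}}$ is at least each of the following quantities:

(a) $1+\eta N_1$;

(b) $\frac1{16}\min\{K_1K_2,\,K_2/\kappa,\,\kappa^{-2}\}$, if $\eta\ge\frac12$;

(c) $\frac1{100}\min\{K_2/\kappa,\,\kappa K_1K_2\}$, if $\eta\ge\frac12$ and $K_2>\max\{1/\kappa,\kappa K_1\}$;

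(d) $\frac12\min\{K_2,\,\eta K_1K_2\}$, if $\eta<\frac12$ and $K_2\ge\max\{2,\eta K_1\}$.

*Proof.* (a) User 2 sends vacuum. User 1 uses coherent states and heterodyne detection.

(b) Both users send coherent states with power $\min\{N_i,1/\kappa\}$. The receivers heterodyne and treat interference as noise. Noise and interference have total variance at most 2, so $2^{R_i}\ge\frac14\min\{K_i,1/\kappa\}$. Multiplying the two bounds gives (b).

(c) Let $s=\kappa K_1$, so that $1<s<K_2$. Both users send $s$-squeezed states, and user $i$ displaces each quadrature by a Gaussian signal of variance $K_i/4$. Since $K_i>2$, this costs at most $N_i/4+K_i/4\le N_i$ photons. Each output is a displaced $s$-squeezed state. The receivers undo the squeezing and heterodyne. After rescaling, this yields two real Gaussian ICs, with noise variance $1/s$ in $x$ and $s$ in $p$. We code separately on them.

In $p$, treat interference as noise. Noise and interference have total variance at most $\frac54\kappa K_1$, and the signal power at receiver $i$ is at least $K_i/8$. The sum rate is at least
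$$\tfrac12\log\frac{K_2}{100\kappa^2K_1}.\tag{8}$$

In $x$, normalize the noise to unit variance, so that user $i$ has power $\kappa K_1K_i/4$. Give power $1/(4\kappa)$ to a Gaussian private signal and the rest to an independent Gaussian common signal $W_i$. This is possible because $\kappa^2K_1K_i>1$. Noise and private interference have total variance $5/4$. The terms of Lemma 1(a) therefore satisfy
$$b_i\ge a_i\ge\tfrac12\log\frac{\kappa K_1K_i}{10},\qquad c_i\ge\tfrac12\log\frac1{10\kappa},\qquad d_i\ge\tfrac12\log\frac{\kappa^2K_1K_j}5 .$$
Since $\kappa K_1>1$, the sum rate is at least $\frac12\log\big(\frac1{100}\min\{K_1K_2,\kappa^4K_1^3K_2\}\big)$. Adding (8) proves (c).

(d) User $i$ sends $K_i$-squeezed states and displaces only $x$, by a Gaussian signal of variance $K_i/2$. The cost is again at most $N_i/4+K_i/4\le N_i$. Both receivers measure $x$. The noise variances at receivers 1 and 2 are
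$$\frac\eta{2K_1}+\frac\kappa{2K_2}\le\frac1{2K_2},\qquad\frac\kappa{2K_1}+\frac\eta{2K_2}\le\frac1{K_1}.$$
Take $W_i=X_i$ in Lemma 1(a). Then $a_i\ge\frac12\log(\eta K_1K_2/2)$ and $b_i\ge d_i\ge\log(K_2/2)$, which proves (d). ∎

#### 2) Grid states

A grid state [22] reveals small displacements of both quadratures at once [23]. Such states were used in [24] to assist quantum transmission through a beam splitter. Here one user sends a grid state to help the other transmit classical data.

For $K\ge8$, let $\mathcal F_K$ be the family of channels (1) with nonnegative $h_{11},h_{21}$ and
$$N_1=N_2=K,\qquad N_{B,1}=0,\qquad h_{11}^2=\frac1K,\qquad1-\frac2K\le h_{21}^2\le1-\frac1K .$$
Thus $\tau_1$ ranges over $[1-1/K,1]$.

**Theorem 2.** On every channel in $\mathcal F_K$, the pair $((\log K-7)^+,0)$ is achievable.

*Proof.* Let $\ell=\sqrt{2\pi}$, $m=\lfloor\sqrt{K/2}\rfloor\ge2$, and $w=\ell/m$. Let $\varphi(x)=\sqrt{2/w}\cos(\pi x/w)$ for $|x|\le w/2$, and let $\varphi$ vanish elsewhere. In every channel use, user 2 sends the state with wave function
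$$\psi(x)=\sqrt{\frac2{m+1}}\sum_{k=1}^m\sin\frac{\pi k}{m+1}\;\varphi\Big(x-\Big(k-\frac{m+1}2\Big)\ell\Big).$$
The summands have disjoint supports. Direct computation gives
$$\langle x^2\rangle\le\frac{\pi m^2}2,\qquad\langle p^2\rangle=\frac{\pi m^2}2,\qquad\langle\cos\ell p\rangle=\cos\frac\pi{m+1}.$$
Both second moments are at most $\pi K/4$, so the energy constraint holds.

Consider the angles $\ell x$ and $\ell p$ modulo $2\pi$. The first lies within $\pi/m$ of a constant. The second has root-mean-square (rms) distance at most $\pi^2/(2(m+1))$ from zero, because $\theta^2\le\frac{\pi^2}2(1-\cos\theta)$ on $[-\pi,\pi]$. Both deviations are at most $5/(m+1)<7.1/\sqrt K$.

User 1 sends coherent states with quadrature means $(\bar x,\bar p)$ such that $\ell h_{11}(\bar x,\bar p)$ is uniform on $[-\pi,\pi]^2$. This costs $\pi K/6$ photons. Receiver 1 measures the two angles of $B_1$ jointly, which is possible because $e^{\mathrm i\ell x}$ and $e^{\mathrm i\ell p}$ commute.

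The outcome is $\ell h_{11}(\bar x,\bar p)$ plus independent noise on the torus. Each noise coordinate is distributed as
$$\ell q-\ell(1-h_{21})q+\ell Z\pmod{2\pi},$$
where $q$ is the corresponding quadrature of $\psi$ and $Z$ is Gaussian with variance $(1-h_{21}^2)/2\le1/K$. By Minkowski's inequality and $1-h_{21}\le2/K$, its rms distance from a constant is at most $(7.1+4.5+2.6)/\sqrt K<15/\sqrt K$. The mutual information is therefore at least
$$2\log(2\pi)-\log(2\pi e\cdot225/K)>\log K-7.\qquad∎$$

### B. Computable Outer Bounds

#### 1) Lossy channels

The first bound uses a genie that heterodynes the lost light. Define
$$\Delta_i=\log\Big(e(1+\tau_i)\Big(\tau_i+\frac1{1-\tau_i}\Big)\Big).\tag{9}$$

**Theorem 3.** For a lossy IC, $\mathcal C$ is contained in the polygon (4) obtained from (5) by adding $\Delta_i$ to each of $a_i,b_i,c_i,d_i$. For codes whose codewords are mixtures of coherent states, the same holds with $\log e$ in place of $\Delta_i$, even if $\tau_i=1$.

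*Proof.* Fix $i$ and put $X=(h_{ii}A_i+h_{ji}A_j)/\sqrt{\tau_i}$. A thermal state is a vacuum with a random Gaussian displacement. We may therefore generate $B_i$ by tapping a fraction $1-\tau_i$ of $X$ and displacing the remainder by an independent $U\sim\mathcal{CN}(0,\sigma_i^2-1)$. Let $E$ be the tapped part.

Let $Y_i$ be $\hat B_i$ plus independent $\mathcal{CN}(0,\tau_i)$ noise. By (Q1),
$$Y_i=h_{ii}\hat A_i+h_{ji}\hat A_j+Z_i,\qquad Z_i\sim\mathcal{CN}(0,\sigma_i^2),\tag{10}$$
with $Z_i$ independent of the messages and of $\hat A_1,\hat A_2$. By (Q3), $\mathsf H(B_i)\le\mathsf h(Y_i)$. By (Q3) and (6),
$$\mathsf H(B_i|M_i)\ge\mathsf I(\hat E,U;Y_i|M_i)\ge\mathsf h(Y_i|M_i)-\log\Big(e\Big(\tau_i+\frac1{1-\tau_i}\Big)\Big).$$
Subtracting, and using the Markov chain $M_i-\hat A_i-Y_i$, gives
$$\mathsf I(M_i;B_i)\le\mathsf I(\hat A_i;Y_i)+\Delta_i-\log(1+\tau_i).\tag{11}$$

The vectors $\hat A_1,\hat A_2$ are independent, and $\hat A_i$ has power at most $N_i+1$. Random coding over blocks of length $n$, with interference treated as noise, achieves the rates $\mathsf I(\hat A_i;Y_i)$ on the classical IC (10). These rates therefore obey Lemma 1(b) with powers $N_i+1$.

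Raising both powers by one adds at most $\tau_i$ to the argument of each logarithm with index $i$ in (5). It thus adds at most $\log(1+\tau_i)$ to each of $a_i,b_i,c_i,d_i$. In each inequality of (4), the coefficient of $R_i$ equals the number of terms with index $i$. The first claim now follows from (2) and (11).

For coherent-state codes, let $X_1,X_2$ be the transmitted amplitudes. Then
$$\mathsf H(B_i|M_i)\ge\mathsf I(X_1,X_2,U;\hat B_i|M_i)=\mathsf h(\hat B_i|M_i)-\log e.$$
Hence $\mathsf I(M_i;B_i)\le\mathsf I(X_i;\hat B_i)+\log e$, and Lemma 1(b) applies with the original powers. ∎

The remaining outer bounds concern the lossless IC (3), where $\Delta_i$ is infinite.

#### 2) Z-channels

**Theorem 4.** For $i=1,2$, $\ \mathsf C_{\rm sum}\le g(\eta N_i+\kappa N_j)+\log(1/\kappa)$.

*Proof.* Data processing gives $\mathsf I(M_j;B_j)\le\mathsf I(M_j;A_j)\le\mathsf H(A_j)$. By (Q4), $\mathsf H(B_i|M_i)\ge\mathsf H(A_j)+\log\kappa$. By (Q2), $\mathsf H(B_i)\le g(\eta N_i+\kappa N_j)$. Adding the two bounds in (2) cancels $\mathsf H(A_j)$. ∎

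#### 3) Genie-aided channel for weak interference

Lemmas 3 and 4 give a good bound when $K_1K_2\le\kappa^{-3}$. At higher powers, the genie first measures a small fraction of both inputs, which reduces their conditional energies.

**Theorem 5.** Let $\kappa\le\frac14$, $\lambda_1,\lambda_2\in[2\kappa,\frac12]$, and $L>1$, and put $L_i=\min\{K_i,L\}$. Then
$$\mathsf C_{\rm sum}\le\sum_{i=1}^2\log\Big[\frac{2e^3}\kappa\Big(1+\frac{N_i}L\Big)\Big(1+\frac{\kappa K_j}{L-1}\Big)(2+\lambda_i\kappa L_j)\Big(3+\frac{2\kappa^2L_i}{\lambda_i}\Big)\Big].\tag{12}$$

*Proof.* First consider any two independent ensembles $(M_i,A_i)$, and put $k_i=\nu(A_i)+1$. Apply Lemma 4 to $B_i$, and apply Lemma 3 to $B_j$ for each value of $M_j$. In both cases take $A=A_i$ and $\lambda=\lambda_i$. The term $\mathsf H(\mathcal L_{\lambda_i}A_i)$ cancels, and (Q2) gives
$$\sum_i\mathsf I(M_i;B_i)=\sum_i\big[\mathsf H(B_i)-\mathsf H(B_j|M_j)\big]\le\sum_i\log\Big[\frac{2e^2}\kappa(2+\lambda_i\kappa k_j)\Big(3+\frac{2\kappa^2k_i}{\lambda_i}\Big)\Big].\tag{13}$$
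The right side is increasing and concave in $(k_1,k_2)$.

Now take a code and tap a fraction $1/L$ of each $A_i$, with remainder $A_i'$ and tapped part $E_i$. Put $J_i=\hat E_i$ and $J=(J_1,J_2)$. Apply (3) to $(A_1',A_2')$ to obtain $(B_1',B_2')$, and to $(E_1,E_2)$ to obtain $(F_1,F_2)$.

The two tap fractions are equal, and a beam splitter preserves the vacuum. Hence $B_i'$ and $F_i$ are exactly the remainder and the tapped part of a tap on $B_i$. By (Q1), $\hat F_1=\sqrt\eta J_1+\sqrt\kappa J_2$. Applying (7) to $\mathsf H(B_1)$ and to $\mathsf H(B_1|M_1)$ gives
$$\begin{aligned}\mathsf I(M_1;B_1)&\le\mathsf h(\hat F_1)+\mathsf I(M_1;B_1'|\hat F_1)\\&=\mathsf h(\hat F_1|M_1)+\mathsf I(M_1;B_1',\hat F_1)\\&\le\mathsf h(\hat F_1|M_1)+\mathsf I(M_1;B_1',J)\\&=\mathsf h(J_1)+\big[\mathsf h(\hat F_1|M_1)-\mathsf h(J_1|M_1)\big]+\mathsf I(M_1;B_1'|J).\end{aligned}\tag{14}$$

The first term in the last line is at most $\log(e(1+N_1/L))$. The bracket involves only classical variables. By (Q1), $J_1$ is $\hat A_1/\sqrt L$ plus independent $\mathcal{CN}(0,1-1/L)$ noise, and $J_2$ is independent of $(M_1,\hat A_1,J_1)$. The bracket therefore equals $\log\eta+\mathsf I(J_2;\hat F_1|M_1)$, which is at most
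$$\log\eta+\mathsf I(J_2;\hat F_1|M_1,\hat A_1)\le\log\Big(\eta+\kappa\frac{1+N_2/L}{1-1/L}\Big)=\log\Big(1+\frac{\kappa K_2}{L-1}\Big).$$
The same bounds hold for user 2 with the indices exchanged.

Given any value of $J$, the ensembles $(M_1,A_1')$ and $(M_2,A_2')$ are independent, so (13) applies to them. The average of their parameter $k_i$ is $\operatorname{Var}(\hat A_i'|J_i)$. This is at most $K_i$ by the energy constraint and at most $L$ by (6). By Jensen's inequality, $\sum_i\mathsf I(M_i;B_i'|J)$ is at most the right side of (13) with $k_i=L_i$. Combining this with (14) and (2) proves (12). ∎

#### 4) Genie-aided channel for strong interference

When $\eta$ is small, both rates can be charged to the entropy of one weak beam tapped from $A_1$.

**Theorem 6.** For $\delta\in(0,1)$, put $\mu=\delta+(1-\delta)\eta$ and $\lambda=(1-\delta)\eta/\mu$. Then
$$\mathsf C_{\rm sum}\le g(\lambda N_1)+2g\big(\delta(\eta N_1+\kappa N_2)\big)+g\Big(\mu N_2+\frac\lambda{1-\lambda}\Big).\tag{15}$$

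*Proof.* Append to $M_1$ the index of an eigenvector of its codeword. This does not decrease $\mathsf I(M_1;B_1)$, and it makes $A_1$ pure given $M_1$. With a vacuum $V$, define
$$\begin{aligned}S&=\sqrt\lambda A_1+\sqrt{1-\lambda}\,V,&P&=\sqrt{1-\lambda}\,A_1-\sqrt\lambda V,\\ Y&=\sqrt\mu S+\sqrt{1-\mu}\,A_2,&G&=\sqrt{1-\mu}\,S-\sqrt\mu A_2 .\end{aligned}$$
We have $\mu\lambda=(1-\delta)\eta$, $1-\mu=(1-\delta)\kappa$, and $\mu(1-\lambda)=\delta$. Hence $Y=\sqrt{1-\delta}\,B_1+\sqrt\delta V$.

Put $E=\sqrt\delta B_1-\sqrt{1-\delta}\,V$. Both $(Y,E,B_2)$ and $(Y,P,G)$ are orthogonal transformations of $(A_1,A_2,V)$. It follows that $B_2$ can be obtained from $(P,G)$ by a beam splitter.

For user 1, the chain rule and data processing give
$$\mathsf I(M_1;B_1)=\mathsf I(M_1;YE)\le\mathsf I(M_1;Y)+2\mathsf H(E)\le\mathsf I(M_1;S)+2\mathsf H(E).$$
For user 2, the independence of the messages and data processing give
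$$\mathsf I(M_2;B_2)\le\mathsf I(M_2;PG|M_1)\le\mathsf H(PG|M_1)\le\mathsf H(P|M_1)+\mathsf H(G|\hat P).$$
Since $SP$ is pure given $M_1$, we have $\mathsf H(P|M_1)=\mathsf H(S|M_1)$. The two bounds therefore add up to $\mathsf H(S)+2\mathsf H(E)+\mathsf H(G|\hat P)$.

Finally, $\nu(S)\le\lambda N_1$ and $\nu(E)\le\delta(\eta N_1+\kappa N_2)$. By (6) with $\epsilon=1-\lambda$, we have $\nu(S|\hat P)\le\lambda/(1-\lambda)$, and so $\nu(G|\hat P)\le\mu N_2+\lambda/(1-\lambda)$. Now apply (Q2) and (2). ∎

## IV. Gap and Asymptotic Analysis

### A. Approximate Capacity Region of the Lossy IC

**Theorem 7.** For every lossy IC and every $(R_1,R_2)\in\mathcal C$, coherent states and heterodyne detection achieve
$$\big((R_1-1-\Delta_1)^+,\,(R_2-1-\Delta_2)^+\big).$$
The gap satisfies $1+\Delta_i\le\log\frac1{1-\tau_i}+4$.

Conversely, for every $\tau_1\in[\frac78,1)$ there is a channel on which the largest $R_1$ exceeds the largest coherent-state rate of user 1, with any receiver, by at least $\log\frac1{1-\tau_1}-9$.

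*Proof.* If $R_i\ge\Delta_i$ for both users, then Theorem 3 places $(R_1-\Delta_1,R_2-\Delta_2)$ in the polygon of Lemma 1(b), and that lemma gives the claim. If $R_j<\Delta_j$, then user $j$ stays silent and user $i$ achieves $\log(1+\mathsf{SNR}_i)\ge R_i-\Delta_i$. The bound on the gap follows from $(1+\tau)(1+\tau(1-\tau))\le\frac52$ and $5e<16$.

For the converse, take $K=1/(1-\tau_1)$ and a channel in $\mathcal F_K$ with $h_{21}^2=1-2/K$. If user 2 sends coherent states with amplitude $X_2$, then $\mathsf I(M_1;B_1)\le\mathsf H(B_1|X_2)\le g(1)=2$. Theorem 2 achieves at least $\log K-7$. ∎

Thus, for given $\tau_1$, the worst-case advantage of arbitrary quantum transmitters over lasers for user 1 is $\log\frac1{1-\tau_1}+O(1)$ bits.

### B. Approximate Sum Capacity of the Lossless IC

**Theorem 8.** For the lossless IC with $N_1\ge N_2$, define
$$\Phi=\begin{cases}\min\big\{K_1K_2,\ K_1+K_2/\kappa,\ K_1+\kappa^{-2}+\kappa K_1K_2\big\},&\eta\ge\frac12,\\[2pt]\min\big\{K_2+\eta K_1,\ 1+\eta K_1K_2\big\},&\eta<\frac12.\end{cases}$$
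Then, for all $\eta$, $N_1$, and $N_2$,
$$\log\Phi-7\le\mathsf C_{\rm sum}\le\log\Phi+23 .$$
The lower bound is achieved with coherent or squeezed states and single-mode Gaussian measurements.

*Proof.* Write $Q=2^{\mathsf C_{\rm sum}}$. Let $m_b,m_c,m_d$ be the minima in Theorem 1(b), (c), (d), without their constant factors.

*Lower bound for $\eta\ge\frac12$.* Checking which terms attain the minima shows that $\Phi\le K_1+m_b+m_c$. Theorem 1 gives $K_1\le2Q$ and $m_b\le16Q$. It also gives $m_c\le100Q$, because $m_c\le K_1$ whenever the condition in part (c) fails. Thus $\Phi\le118Q<2^7Q$.

*Lower bound for $\eta<\frac12$.* Here $\Phi\le1+\eta K_1+m_d$, and part (a) gives $1+\eta K_1\le\frac32Q$. If the condition in part (d) holds, then $m_d\le2Q$. If it fails, then $m_d\le K_2<\max\{2,\eta K_1\}\le2Q$. Thus $\Phi\le\frac72Q$.

*Upper bound for $\eta\ge\frac12$.* The single-user bounds $R_i\le g(N_i)$ give $Q\le e^2K_1K_2$. Theorem 4 with $i=2$ gives $Q\le e(K_1+K_2/\kappa)$. If $\kappa>\frac14$, or $K_2\le1/\kappa$, or $K_1\ge\kappa^{-2}$, then the second term of $\Phi$ is at most five times the third, and we are done. We may therefore assume
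$$\kappa\le\tfrac14,\qquad\kappa^{-1}<K_2\le K_1<\kappa^{-2}.$$

In Theorem 5, choose $L\ge\kappa^{-3/2}$ such that $L_1L_2=\min\{K_1K_2,\kappa^{-3}\}$. Such an $L$ exists by continuity: the product $L_1L_2$ is at most this value at $L=\kappa^{-3/2}$, and it equals $K_1K_2$ for large $L$.

Then $\kappa^2L_i\in(\kappa,1)$. Let $\lambda_i$ be the point of $[2\kappa,\frac12]$ nearest to $\kappa^2L_i$, so that $\theta_i=\lambda_i/(\kappa^2L_i)$ lies in $[\frac12,2]$. The factors in (12) satisfy
$$1+\frac{N_i}L\le\frac{2K_i}{L_i},\qquad1+\frac{\kappa K_j}{L-1}\le1+\frac{\kappa^{-1}}{\kappa^{-3/2}-1}\le\frac{11}7,$$
$$(2+\lambda_i\kappa L_j)\Big(3+\frac{2\kappa^2L_i}{\lambda_i}\Big)\le(2+\theta_i)\Big(3+\frac2{\theta_i}\Big)\le\frac{35}2 .$$
Consequently,
$$Q\le(110e^3)^2\frac{K_1K_2}{\kappa^2L_1L_2}=(110e^3)^2\max\{\kappa^{-2},\kappa K_1K_2\}.$$
Since $(110e^3)^2<2^{23}$, this handles the third term of $\Phi$.

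*Upper bound for $\eta<\frac12$.* Theorem 4 with $i=1$ gives $Q\le2e(K_2+\eta K_1)$. If $\eta K_1\ge\frac14$, then $K_2+\eta K_1\le5\eta K_1K_2$, and we are done.

Otherwise take $\delta=1/K_2$ in Theorem 6. Then $\lambda\le\eta K_2<\frac14$, $\delta(\eta N_1+\kappa N_2)\le1$, and $\mu N_2\le\frac54$. Hence
$$\mathsf C_{\rm sum}\le\log\big(e(1+\eta K_1K_2)\big)+2g(1)+g(2)\le\log(1+\eta K_1K_2)+9.\qquad∎$$

### C. Generalized Degrees of Freedom (GDoF)

Consider the lossless IC with $N_1=N_2=N$, so that $\mathsf{SNR}=\eta N$ and $\mathsf{INR}=\kappa N$. Following [11], fix $\alpha\ge0$, set $\mathsf{INR}=\mathsf{SNR}^\alpha$, and define
$$\gamma(\alpha)=\lim_{\mathsf{SNR}\to\infty}\frac{\mathsf C_{\rm sum}}{2\log\mathsf{SNR}}.$$
Define $\gamma_{\rm coh}$ in the same way for coherent-state codes with arbitrary receivers.

**Theorem 9.** The two GDoF curves are
$$\gamma(\alpha)=\min\Big\{\max\Big\{1-\alpha,\frac{1+\alpha}2\Big\},\ \max\Big\{1-\frac\alpha2,\frac\alpha2\Big\}\Big\},$$
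$$\gamma_{\rm coh}(\alpha)=\min\Big\{\max\{1-\alpha,\alpha\},\ \max\Big\{1-\frac\alpha2,\frac\alpha2\Big\},\ 1\Big\}.$$

*Proof.* We have $N=\mathsf{SNR}+\mathsf{SNR}^\alpha$. For $\alpha\le1$, the three terms of $\Phi$ grow as powers of $\mathsf{SNR}$ with exponents $2$, $2-\alpha$, and $\max\{2-2\alpha,1+\alpha\}$. For $\alpha>1$, the two terms have exponents $\alpha$ and $1+\alpha$. Theorem 8 then gives $\gamma$.

By Lemma 1(b) and the second claim of Theorem 3, the coherent-state sum capacity is within a constant of that of the classical Gaussian IC. The GDoF of that channel is the stated 'W' curve [11]. ∎

**Remark 1.** We have $\gamma>\gamma_{\rm coh}$ exactly when $\frac13<\alpha<\frac23$ or $\alpha>2$. Both curves are linear between consecutive entries of the following table.

| $\alpha$ | 0 | 1/3 | 1/2 | 2/3 | 1 | 2 | 4 |
|---|---|---|---|---|---|---|---|
| $\gamma$ | 1 | 2/3 | 3/4 | 2/3 | 1/2 | 1 | 2 |
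| $\gamma_{\rm coh}$ | 1 | 2/3 | 1/2 | 2/3 | 1/2 | 1 | 1 |

For $\alpha\ge\frac12$, squeezing attains the GDoF that the classical channel attains with feedback [25]. Values above one are possible because the other user's squeezed light replaces the vacuum noise that would otherwise enter the receiver.

## V. Sample Applications

### A. Free-Space Links and Low-Loss Couplers

In a far-field link, each receiver collects a small fraction of the transmitted light. The gap in Theorem 7 is below 2.5 bits for $\tau_i\le0.01$, below 2.9 bits for $\tau_i\le0.1$, and below 4.4 bits for $\tau_i\le0.5$. These numbers bound the combined benefit of quantum sources, joint detection, and all coding beyond the HK scheme, at every power and background level.

At the other extreme, suppose the coupler (3) is followed by pure loss with transmissivity $\tau$ at each output, where $(1-\tau)/\tau\le1/K_1$. The upper bound of Theorem 8 still holds by data processing. Referred to the coupler outputs, each bound on a noise variance in the proof of Theorem 1 at most doubles, which costs at most two bits of sum rate. Hence
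$$\log\Phi-9\le\mathsf C_{\rm sum}\le\log\Phi+23.$$
The squeezing gain thus survives a loss of about one photon per mode.

### B. The Bosonic Multiple-Access Channel

In the MAC of [4], the receiver of $B_1$ decodes both messages. Gaussian inputs are shown there to be asymptotically optimal at large photon numbers for a fixed beam splitter. The next result shows that this is not uniform in the channel.

**Corollary 1.** Consider a channel in $\mathcal F_K$, used either as an IC or as a MAC. If the codewords of user 2 are Gaussian states or mixtures of them, then $R_1\le\frac12\log K+3$. With unrestricted codewords, $R_1=(\log K-7)^+$ is achievable.

*Proof.* The second claim is Theorem 2. For the first, decompose the codewords of user 2 into pure Gaussian states, and let $W$ record $M_2$ and the pure state. In both settings,
$$R_1\le\mathsf I(M_1;B_1|W)+o(1)\le\mathsf h(\hat B_1|W)+o(1).$$

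Normalize covariance matrices on $\mathbb R^{2n}$ so that the vacuum and its heterodyne outcome both have covariance $I$. Let $\Sigma_1$ be the covariance of $A_1$, and let $\Sigma_2$ be that of $A_2$ given $W$. Given $W$, the outcome $\hat B_1$ has covariance $\frac12(h_{21}^2\Sigma_2+\Gamma+I)$, where
$$\Gamma=\Sigma_1/K+(1-\tau_1)I,\qquad\operatorname{tr}\Gamma\le2n(2+2/K)\le4.5\,n .$$

The eigenvalues of a pure Gaussian covariance matrix come in reciprocal pairs. Hence $\Sigma_2\preceq I$ on an $n$-dimensional subspace. On that subspace, the mean variance of $\hat B_1$ per dimension is at most $\frac12(1+4.5+1)=3.25$. On its orthogonal complement, the mean variance, averaged over $W$, is at most $2(K+1)$, because $\operatorname{Var}(\hat B_1)\le K+1$. Hadamard's and Jensen's inequalities give
$$\mathsf h(\hat B_1|W)\le\log e+\tfrac12\log\big(6.5(K+1)\big)\le\tfrac12\log K+3.\qquad∎$$

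## VI. Conclusion

We bounded the capacity of the two-user bosonic IC without restricting the transmitters or the receivers. With loss, laser light and heterodyne detection achieve the capacity region to within a power-independent gap, whose dependence on the loss is optimal up to an additive constant. Without loss, squeezed light achieves the sum capacity to within a universal constant and changes the GDoF.

These results are approximations, and we did not optimize the constants in Theorem 8. For the lossless channel we approximated the sum capacity but not the whole region. An approximation of the whole region with a gap that is uniform in the loss also remains open. By Corollary 1, any such approximation must use non-Gaussian states.
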